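\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ut}{\widetilde U}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\mx}{\mathrm{max}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Integral Forms of Simple Modules over Quantum Affine Algebras and Denominators of $R$-Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

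\begin{abstract}
A finite-dimensional simple module $L$ over a quantum affine algebra, twisted or untwisted, with integral spectral parameters has a smallest and a largest lattice for Lusztig's form. We ask over which localizations of the ring of Laurent polynomials these agree, for all the simple modules whose Drinfeld polynomials are powers of those of $L$. If $L$ is real, the least such localization inverts one element: the value at $z=1$ of the denominator of the normalized $R$-matrix. This decides, for every field and every value of $q$, whether $L$ specializes to a real simple module. If $L$ is imaginary, and either its Drinfeld polynomials have simple roots or its $R$-matrix is regular at $z=1$, then every prime number must be inverted.
\end{abstract}

\section*{Introduction}

Lusztig's divided-power form allows a quantum affine algebra to be specialized to any field and any nonzero value of $q$. Jiang and Jing \cite{JJ} recently compared it, in the twisted types, with the form generated by divided powers of Drinfeld currents. They measure the difference by the least localization of $\Z[q,q^{-1}]$ over which the forms agree. They find that nothing need be inverted outside type $A_{2n}^{(2)}$, and that infinitely many primes must be inverted in that type.

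The main use of an integral form is to specialize representations, and there a second comparison arises. A finite-dimensional simple module $L$ has a smallest lattice $L^{\mn}$ and a largest lattice $L^{\mx}$ with a given highest weight line. The two agree at a prime of $\Z[q,q^{-1}]$ exactly when $L$ stays simple modulo that prime. Cyclotomic primes correspond to roots of unity, and prime numbers correspond to positive characteristic.

At roots of unity, the simple modules of the untwisted algebras were classified and studied by Chari--Pressley \cite{CP2} and Frenkel--Mukhin \cite{FM}. An, Li and Luo \cite{ALL} determined the real Kirillov--Reshetikhin modules at a root of unity in type $A$. Here $L$ is called \emph{real} if $L\otimes L$ is simple, and \emph{imaginary} otherwise \cite{Le}. Positive characteristic has mostly been studied in neighbouring settings. McNamara \cite{M} showed that cluster monomials for symmetric quiver Hecke algebras are independent of the characteristic. On the other hand, torsion occurs at every prime for quiver Hecke algebras \cite{W} and even for $\mathfrak{sl}_3$ webs \cite{GLTV}. These last results rest on specially constructed examples.

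Our aim is a general rule, valid in every affine type. Write $L=L(\psi)$, where $\psi$ is the highest $\ell$-weight, and call a localization \emph{sufficient} if the two lattices of $L(\psi^k)$ agree over it for every $k\geq1$. Let $d_L(z)$ be the denominator of the normalized $R$-matrix of $L$ with itself.

For real $L$ we prove
\[
 d_L(1)\,L^{\mx}\subseteq L^{\mn},
 \qquad\qquad
 B\text{ is sufficient}\iff d_L(1)\in B^\times .
\]
So $d_L(1)$ plays the part of the number $|G|/\chi(1)$ in the modular theory of a finite group $G$. The specialization of $L$ to a field is a real simple module if and only if $d_L(1)$ is nonzero in that field. This applies to all Kirillov--Reshetikhin modules and to all cluster monomials in the categorifications of \cite{HL,KKOP}. It does not depend on knowing that a real module is a cluster monomial.

Imaginary modules behave in the opposite way. Suppose that $L$ is imaginary, and that either its Drinfeld polynomials have simple roots or $d_L(1)\neq0$. We prove that for every prime $p$ the module $L(\psi^k)$ becomes reducible in characteristic $p$, with $q$ still generic, once $k$ is divisible by a large enough power of $p$. For almost all $p$ one can take $k=p$. Thus each such module, Leclerc's first example among them, produces torsion at all primes. Under either of the two hypotheses, $L$ is real if and only if inverting finitely many elements is sufficient. We do not settle the case of an imaginary module that has both repeated roots and $d_L(1)=0$.

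The proof for real modules has two sources. Kang, Kashiwara, Kim and Oh \cite{KKKO} showed how an $R$-matrix equal to the identity forces simplicity. Kashiwara \cite{K} used generation by the tensor product of extremal vectors to control lattices in tensor products. We combine these ideas with duality, and obtain a matrix coefficient of the $R$-matrix which maps $L^{\mx}$ into $L^{\mn}[[z]]$ and is the identity at $z=1$.

For imaginary modules we find an $\ell$-weight at a fixed distance from the top whose multiplicity in $L(\psi^k)$, or in its dual, is nonzero and bounded as $k\to\infty$. A trace argument with the loop derivation then shows that, if $L(\psi^k)$ stayed simple modulo $p$, this multiplicity would be nearly as divisible by $p$ as $k$ is. We use Drinfeld's coproduct in the deformed and rational forms of \cite{H1,GTL}, and a ratio of the Baxter operators of \cite{FH}. As in \cite{N}, multiplicities are computed as ranks of pairings.

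Section~\ref{sec:conv} fixes notation and states the main theorem. Part~I treats real modules: Section~\ref{sec:int} proves integrality of the $R$-matrix, and Section~\ref{sec:real} proves sufficiency and necessity. Part~II treats imaginary modules. Section~\ref{sec:slope} introduces slopes, Section~\ref{sec:crit} finds the required $\ell$-weight, Section~\ref{sec:bound} bounds its multiplicity, and Section~\ref{sec:trace} gives the congruence. Section~\ref{sec:end} puts these results together and draws the consequences.

\section{Conventions, two lattices, and minimality}\label{sec:conv}

\subsection{The algebra and its currents}

Let $\mathfrak o$ be the ring of integers of a number field of class number one. The basic case is $\mathfrak o=\Z$. The choice $\Z[e^{2\pi i/12}]$ accommodates the roots of unity customary in the spectral parameters of twisted types. Put
\[
 \A=\mathfrak o[q,q^{-1}],\qquad \K=\operatorname{Frac}\A,\qquad \kk=\overline{\K}.
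\]
The ring $\A$ is a regular unique factorization domain of dimension two.

Fix any affine Cartan matrix $(a_{ij})_{i,j\in I}$, with $I=\{0\}\sqcup I_0$. The root $\alpha_0$ has coefficient one in $\delta$; in type $A_{2n}^{(2)}$ it is the long simple root, as in \cite{JJ}. Put $q_i=q^{(\alpha_i|\alpha_i)/2}$, the exponents being coprime positive integers. Let $U$ be the Drinfeld--Jimbo algebra over $\K$, without degree element and with $K_\delta=1$. Its coproduct is
\[
 \Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
 \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
 \Delta K_i=K_i\otimes K_i .
\]
Lusztig's form $U_\A$ is the Hopf $\A$-subalgebra generated by $E_i^{(n)},F_i^{(n)},K_i^{\pm1}$ for $i\in I$ \cite{Lu}. Let $U_\A^+$ and $U_\A^-$ be the subalgebras generated by the $E_i^{(n)}$ and by the $F_i^{(n)}$.

Both $U$ and $U_\A$ carry two gradings. The \emph{weight} grading $U=\bigoplus U_\beta$ is by the finite root lattice. The \emph{degree} is $1$ on $E_0$, $-1$ on $F_0$, and $0$ on the other generators. Let $\partial$ be the derivation that multiplies by the degree. For a module $M$, let $M_z$ be its twist in which an element of degree $n$ acts with an extra factor $z^n$.

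By \cite{B,D3}, $U$ is also generated by the Drinfeld generators $K_i^{\pm1}$, $h_{i,r}$ $(r\neq0)$ and $x^\pm_{i,r}$, where $i\in I_0$ and $r\in\nu_i\Z$. The index $r$ is the degree, $x^+_{i,0}=E_i$, and $x^-_{i,0}=F_i$. Here $\nu_i=1$ in the untwisted types and in type $A_{2n}^{(2)}$, and $\nu_i=(\alpha_i|\alpha_i)/2$ otherwise. The $K_i^{\pm1}$ and $h_{i,r}$ generate a commutative algebra $H$. Apart from this we need only the following relations (see \cite[\S1.1]{JJ} for the twisted types):
\begin{equation}\label{eq:rel}
\begin{gathered}
 K_ix^\pm_{j,s}K_i^{-1}=q_i^{\pm a_{ij}}x^\pm_{j,s},\qquad
 [h_{i,r},x^\pm_{j,s}]=\pm b_{ij}(r)\,x^\pm_{j,r+s},\\
 [x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,
 \frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}} .
\end{gathered}
\end{equation}
The elements $\phi^\pm_{i,r}$ are defined by
\[
 \phi_i^\pm(\xi)=\sum_{n\in\Z}\phi^\pm_{i,n\nu_i}\xi^{-n}
 =K_i^{\pm1}\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{n>0}h_{i,\pm n\nu_i}\,\xi^{\mp n}\Bigr).
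\]
Put $\nu_{ij}=\max(\nu_i,\nu_j)$. Then $b_{ij}(m\nu_{ij})=[ma_{ij}]_{q_i}/m$, and $b_{ij}(r)=0$ if $\nu_{ij}\nmid r$. The one exception is $b_{nn}(r)=[2r]_q(q^{2r}-(-1)^r+q^{-2r})/r$ in type $A_{2n}^{(2)}$.

We also use Damiani's triangularity theorem \cite{D1,D2}, which is recalled in \cite{FR,H2}:
\begin{equation}\label{eq:tri}
 \Delta h_{i,r}\in h_{i,r}\otimes1+1\otimes h_{i,r}
 +\bigoplus_{\beta>0}U_{-\beta}\otimes U_\beta .
\end{equation}
Taking commutators with $\Delta E_i$ and $\Delta F_i$ gives
\begin{equation}\label{eq:trix}
 \Delta x^+_{i,r}\in x^+_{i,r}\otimes1+\bigoplus_{\beta>0}U\otimes U_\beta,
 \qquad
 \Delta x^-_{i,r}\in 1\otimes x^-_{i,r}+\bigoplus_{\beta>0}U_{-\beta}\otimes U .
\end{equation}

All modules are finite-dimensional and graded by weights (type $1$). An \emph{$\ell$-weight} is a character of $H$. In a product of $\ell$-weights, the values on the $K_i$ are multiplied and the values on the $h_{i,r}$ are added. By \eqref{eq:tri}, the $\ell$-weights of a tensor product are the products of those of the factors.

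An absolutely simple module $L=L(\psi)$ has a highest vector $u$, killed by all $x^+_{i,r}$, and is determined by the $\ell$-weight $\psi$ of $u$. Both series $\psi(\phi_i^\pm(\xi))$ are expansions of a rational function $\psi_i(\xi)$. Up to a constant, $\psi_i(\xi)=P_i(t_i\xi^{-1})/P_i(\xi^{-1})$, where $P_i$ is the $i$-th Drinfeld polynomial and $t_i$ is a fixed power of $q$ \cite{CP1,CP3}.

Let $u^*$ be the functional that is $1$ on $u$ and vanishes on the other weight spaces. Put
\[
 \varphi_\psi(y)=\langle u^*,yu\rangle\qquad(y\in U).
\]
By \eqref{eq:rel}, for each $y$ there is $y_0\in H$ such that
\begin{equation}\label{eq:HC}
 \varphi_\psi(y)=\psi(y_0)\quad\text{for all }\psi .
\end{equation}
The same formula computes this matrix coefficient in any module with a one-dimensional top weight space of $\ell$-weight $\psi$.

We write $L^*$ for the dual for which $L^*\otimes L\to\K$ and $\K\to L\otimes L^*$ are homomorphisms. The functional $u^*$ is a lowest vector of $L^*$.

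\subsection{The two lattices}

A \emph{lattice} in a $U$-module is a weight-graded $U_\A$-submodule that spans the module and is finitely generated over $\A$. An absolutely simple module is \emph{integral} if it has a lattice. For such a module put
\[
 L^{\mn}=U_\A u,\qquad
 L^{\mx}=\{x\in L\mid \langle u^*,U_\A x\rangle\subseteq\A\}.
\]
A tensor product of lattices always means its image in the tensor product of the modules.

If $L(\psi)$ and $L(\psi')$ are integral, so is $L(\psi\psi')$: take the image of $U_\A(u\otimes u')$. Kashiwara's fundamental modules have global bases \cite{K,BN}. Hence they are integral, and so are their twists by elements of $\A^\times$. In particular, for suitable $\mathfrak o$, all simple objects of the Hernandez--Leclerc categories are integral.

\begin{lemma}\label{lem:lattice}
Let $L=L(\psi)$ be integral of highest weight $\lambda$, and let $W$ be the finite Weyl group.
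\begin{enumerate}
\item[(a)] One has $\varphi_\psi(U_\A)=\A$. The modules $L^{\mn}$ and $L^{\mx}$ are the smallest and the largest lattices $M$ with $M_\lambda=\A u$.
\item[(b)] For $\mu\in W\lambda$, all these lattices have the same component $\A u_\mu$ of weight $\mu$, and $L^{\mn}=U_\A^+u_\mu=U^-_\A u_\mu$.
\item[(c)] The module $L^*$ is integral. If its highest vector is scaled so that $u^*$ is one of the vectors in \textup{(b)}, then $L^{\mx}$ is the $\A$-dual of $(L^*)^{\mn}$, and $(L^*)^{\mx}$ is the $\A$-dual of $L^{\mn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A multiple of $u$ lies in some lattice, so $U_\A u$ is a lattice. Then $\varphi_\psi(U_\A)$ is a subring of $\K$ that is finite over $\A$, and so equals $\A$. The dual of a lattice is a lattice, so $L^*$ is integral. By definition $L^{\mx}$ is the dual of the lattice $U_\A u^*$. Part (a) follows.

Let $\mu\in W\lambda$ and $i\in I$, and suppose that $n=-\langle\alpha_i^\vee,\mu\rangle\geq0$. Then $\mu-\alpha_i$ is longer than $\lambda$, so $F_iL_\mu=0$. Hence $E_i^{(n)}$ and $F_i^{(n)}$ are inverse bijections between $M_\mu$ and $M_{s_i\mu}$, for every lattice $M$. Any element of $W\lambda$ can be reached from any other by such steps $\mu\mapsto s_i\mu$ \cite[Lemma~1.4]{AK}.

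This proves the first claim of (b). It also shows that $N=U_\A^+u_\mu$ is independent of $\mu$. Given $i$, choose $\mu$ with $F_iu_\mu=0$. The commutation formula for divided powers then shows that $N$ is stable under all $F_i^{(n)}$. So $N=L^{\mn}$. The argument for $U_\A^-$ is the same.

By (b), $(L^*)^{\mn}=U_\A u^*$, which gives the first claim of (c). The dual of $L^{\mn}$ is the largest lattice in $L^*$ with lowest component $\A u^*$, which gives the second.
\end{proof}

\subsection{Denominators, localizations, and the main theorem}

Let $L$ and $L'$ be absolutely simple, and let $z$ be an indeterminate. It is standard \cite{AK,K} that $L\otimes L'_z$ is absolutely simple over $\K(z)$, and that there is a unique isomorphism
\[
 R_{L,L'}(z)\colon L\otimes L'_z\longrightarrow L'_z\otimes L,
 \qquad u\otimes u'\longmapsto u'\otimes u .
\]
Write $R_L=R_{L,L}$, and let $d_L(z)\in\K[z]$ be the least common denominator of its entries. For integral $L$, Proposition~\ref{prop:int} shows that it can be normalized so that $d_L(z)\in1+z\A[z]$, and we do so.

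\begin{definition}
Let $L=L(\psi)$ be integral. A localization $B=S^{-1}\A\subseteq\K$ is \emph{sufficient for $L$} if
\[
 B\,L(\psi^k)^{\mn}=B\,L(\psi^k)^{\mx}\qquad\text{for all }k\geq1 .
\]
\end{definition}

\begin{theorem}[Least-ring theorem for simple modules]\label{thm:main}
Let $L=L(\psi)$ be an integral simple module over a quantum affine algebra of any type.
\begin{enumerate}
\item[(a)] If $L$ is real, then $d_L(1)\neq0$ and $d_L(1)L^{\mx}\subseteq L^{\mn}$. A localization $B$ is sufficient if and only if $d_L(1)\in B^\times$. So the least sufficient localization is $\A[d_L(1)^{-1}]$.
\item[(b)] Suppose that $L$ is imaginary, and that either every $P_i$ has simple roots or $d_L(1)\neq0$. Let $\pi$ be a prime of $\mathfrak o$ above the prime number $p$. Then there is $e\geq1$ such that the two lattices of $L(\psi^k)$ differ over $\A_{(\pi)}$ whenever $p^e\mid k$. For all but finitely many $\pi$ one can take $e=1$. In particular, every sufficient localization contains $\mathbb Q$.
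\end{enumerate}
\end{theorem}

\part{Real modules}

\section{Integrality of the normalized $R$-matrix}\label{sec:int}

Let $L$ and $L'$ be integral, and put $M=L^{\mn}$ and $M'=(L')^{\mn}$. Let $\mathcal U$ be the $\A[z]$-algebra generated by the elements $K_i^{\pm1}$, $E_i^{(n)}$ and $z^{n\delta_{i0}}F_i^{(n)}$, for $i\in I$. It preserves both
\[
 (M\otimes M')[z]\subseteq L\otimes L'_z
 \qquad\text{and}\qquad
 (M'\otimes M)[z]\subseteq L'_z\otimes L .
\]

\begin{lemma}\label{lem:gen}
There is $f(z)\in1+z\A[z]$ such that $f(z)\,(M\otimes M')[z]\subseteq\mathcal U(u\otimes u')$.
\end{lemma}

\begin{proof}
By Nakayama's lemma it is enough to show that $u\otimes u'$ generates $(M\otimes M')[z]$ modulo $z$. Modulo $z$, the element $E_0^{(n)}$ acts as $E_0^{(n)}\otimes1$, and $z^nF_0^{(n)}$ acts as $1\otimes F_0^{(n)}$. The generators with $i\in I_0$ act through $\Delta$. Let $N\subseteq M\otimes M'$ be the submodule generated by $u\otimes u'$.

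Since $E_iu'=0$ for $i\in I_0$, we have
\begin{equation}\label{eq:Eact}
 E_i^{(n)}(x\otimes u')=E_i^{(n)}x\otimes u'\qquad(i\in I).
\end{equation}
Lemma~\ref{lem:lattice}(b) gives $M\otimes u'\subseteq N$.

Now let $y\in M'$ be a weight vector with $M\otimes y\subseteq N$. For $x\in M$ and $i\in I$,
\[
 z^{n\delta_{i0}}F_i^{(n)}(x\otimes y)\in x\otimes F_i^{(n)}y+\sum_{b<n}M\otimes F_i^{(b)}y .
\]
By induction on $n$, $M\otimes F_i^{(n)}y\subseteq N$. As $M'=U_\A^-u'$, we get $N=M\otimes M'$.
\end{proof}

\begin{proposition}\label{prop:int}
\begin{enumerate}
\item[(a)] The map $R_{L,L'}(z)$ is regular at $z=0$ and sends $M\otimes M'$ into $(M'\otimes M)[[z]]$.
\item[(b)] For each extremal vector $u_\mu$ of $M$, one has $R_{L,L'}(0)(u_\mu\otimes u')\in\A^\times\,u'\otimes u_\mu$.
\item[(c)] After scaling, $d_L(z)\in1+z\A[z]$. Moreover $d_{L^*}=d_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
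The map $R_{L,L'}$ sends $\mathcal U(u\otimes u')$ onto $\mathcal U(u'\otimes u)$. So $f(z)R_{L,L'}(z)$ sends $M\otimes M'$ into $(M'\otimes M)[z]$, which proves (a). For $L'=L$ it follows that $d_L$ divides $f$ in $\K[z]$. Gauss's lemma then gives the first claim of (c).

In $(M'\otimes M)[z]$ modulo $z$, one has $E_i^{(n)}(u'\otimes x)=K_i^nu'\otimes E_i^{(n)}x$ for all $i\in I$. Up to a unit, $u_\mu$ is obtained from $u$ by a monomial in the $E_i^{(n)}$. Comparison with \eqref{eq:Eact} proves (b).

The transpose of $R_L(z)$ is a homomorphism $L^*\otimes L^*_z\to L^*_z\otimes L^*$ that fixes $u^*\otimes u^*$. Applying the $E_i$ with $i\in I_0$, we see that it fixes the highest vector too. So it equals $R_{L^*}(z)$.
\end{proof}

\section{The denominator as a multiplier}\label{sec:real}

The next proposition holds for all integral simple modules. Define
\[
 \Theta(z)\colon L\to L\otimes\K(z),\qquad
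 \Theta(z)y=(u^*\otimes1)\,R_L(z^{-1})(u\otimes y).
\]

\begin{proposition}\label{prop:cross}
One has $\Theta(z)L^{\mx}\subseteq L^{\mn}[[z]]$.
\end{proposition}

\begin{proof}
Put $R^\flat=R_{L^*,L}(z)$, and consider the homomorphism
\[
 R^\sharp\colon L_z\otimes L\longrightarrow L\otimes L^*\otimes L_z\otimes L
 \xrightarrow{\,1\otimes R^\flat\otimes1\,}L\otimes L_z\otimes L^*\otimes L
 \longrightarrow L\otimes L_z ,
\]
whose outer arrows are coevaluation and evaluation. Regard $y\in L$ as a functional on $L^*$. Then
\begin{equation}\label{eq:mate}
 (u^*\otimes1)R^\sharp(u\otimes y)=(1\otimes y)R^\flat(u^*\otimes u).
\end{equation}
If $y\in L^{\mx}$, the right side lies in $L^{\mn}[[z]]$, by Proposition~\ref{prop:int}(a) and Lemma~\ref{lem:lattice}(c).

Twisting by $z$ shows that $R_L(z^{-1})$ is also a homomorphism $L_z\otimes L\to L\otimes L_z$. By Schur's lemma, $R^\sharp=c(z)R_L(z^{-1})$ for a scalar $c(z)$. Setting $y=u$ in \eqref{eq:mate} shows that $c(z)$ is the coefficient of $u\otimes u^*$ in $R^\flat(u^*\otimes u)$. By Proposition~\ref{prop:int}(a),(b), it is a unit of $\A[[z]]$. Dividing \eqref{eq:mate} by $c(z)$ proves the claim.
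\end{proof}

\begin{lemma}\label{lem:nak}
Let $\Ocal$ be either $\K$ or the localization of $\A$ at a prime element, and put $M=L^{\mn}$. If $u\otimes u$ generates $\Ocal(M\otimes M)$ over $\Ocal U_\A$, then $d_L(1)\in\Ocal^\times$.
\end{lemma}

\begin{proof}
Consider the quotient of $\Ocal(M\otimes M)[z^{\pm1}]\subseteq L\otimes L_z$ by the submodule generated by $u\otimes u$. By hypothesis it vanishes modulo $z-1$. So it is killed by some $f\in\Ocal[z^{\pm1}]$ with $f(1)=1$. Then $fR_L$ has Laurent polynomial entries, and $d_L$ divides $f$ in $\K[z^{\pm1}]$. Since $d_L(0)=1$, Gauss's lemma shows that it divides $f$ in $\Ocal[z^{\pm1}]$. Now set $z=1$.
\end{proof}

\begin{theorem}[Sufficiency]\label{thm:suff}
If $L$ is real, then $d_L(1)\neq0$, and for all $k\geq1$
\[
 d_L(1)^{k^2}\,L(\psi^k)^{\mx}\subseteq L(\psi^k)^{\mn}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:nak} with $\Ocal=\K$ gives $d_L(1)\neq0$. So $R_L(1)$ is an endomorphism of the simple module $L\otimes L$ that fixes $u\otimes u$. It is therefore the identity, and $\Theta(1)=\mathrm{id}_L$.

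Let $y\in L^{\mx}$. The vector
\[
 z^{\deg d_L}\,d_L(z^{-1})\,\Theta(z)y
\]
is a Laurent polynomial in $z$. By Proposition~\ref{prop:cross} it also lies in $L^{\mn}[[z]]$. Hence it lies in $L^{\mn}[z]$, and its value at $z=1$ is $d_L(1)y$. This settles $k=1$.

All tensor powers of a real module are simple \cite{H3,KKKO}. So $X=L^{\otimes k}=L(\psi^k)$ is real. The map $R_X$ is a composite of $k^2$ copies of $R_L$, so $d_X$ divides $d_L^{k^2}$ in $\A[z]$. Apply the case $k=1$ to $X$.
\end{proof}

\begin{proposition}[Necessity]\label{prop:nec}
Let $L$ be real, and let $\pi\in\A$ be a prime factor of $d_L(1)$. Then the two lattices of $L(\psi^2)$ differ over $\A_{(\pi)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lattice}(a), $L^{\mn}\otimes L^{\mn}$ lies between the two lattices of $L\otimes L=L(\psi^2)$. If those agreed over $\A_{(\pi)}$, it would be generated there by $u\otimes u$. This contradicts Lemma~\ref{lem:nak}.
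\end{proof}

\part{Imaginary modules}

In Sections~\ref{sec:slope}--\ref{sec:bound} we extend scalars to $\kk$, and lattices play no role.

\section{Supports and slopes}\label{sec:slope}

Let $\Ut$ be the $\kk$-algebra on the Drinfeld generators subject only to \eqref{eq:rel} and the commutativity of $H$. Every $U$-module is a $\Ut$-module. A simple $\Ut$-module is again determined by its highest $\ell$-weight, and \eqref{eq:HC} still holds.

For $f\in\kk[\xi^{\pm1}]$ define $x_i^\pm(f)$ linearly by $x_i^\pm(\xi^n)=x^\pm_{i,n\nu_i}$. For $r\neq0$, the matrix $(b_{ij}(r))$, taken over the nodes with $\nu_i\mid r$, is invertible, as one sees at $q=1$. So for $n\neq0$ there are linear combinations $p_{i,n}$ of the $h_{j,n\nu_i}$ such that
\begin{equation}\label{eq:p}
 [p_{i,n},x_j^\pm(f)]=\mp\delta_{ij}\,x_i^\pm(\xi^nf).
\end{equation}
Together with the $K_i^{\pm1}$ they generate $H$.

Let $N$ be a $\Ut$-module. By \eqref{eq:p}, the $f$ for which both $x_i^+(f)$ and $x_i^-(f)$ kill $N$ form a nonzero ideal $J_i$. Let $Z_i\subset\kk^\times$ be its finite set of zeros. Then $x_i^\pm(f)$ is defined on $N$ for every rational function $f$ regular on $Z_i$.

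The last relation of \eqref{eq:rel} gives $J_i(\phi_i^+-\phi_i^-)=0$ on $N$. So both series are expansions of one rational function $\phi_i(\xi)$, and $J_i\phi_i$ has no poles in $\kk^\times$. The relations \eqref{eq:rel} now give
\begin{align}
 [x_i^+(f),x_j^-(g)]&=\frac{\delta_{ij}}{q_i-q_i^{-1}}
 \sum_{a\in Z_i}\Res_{\xi=a}f(\xi)g(\xi)\phi_i(\xi)\frac{d\xi}{\xi},\label{eq:res}\\
 \phi_i(\eta)\,x_j^\pm(f)&=x_j^\pm\bigl(f\cdot g_{ij}(\eta,\cdot)^{\pm1}\bigr)\,\phi_i(\eta).\label{eq:exch}
\end{align}
Here $g_{ij}(\eta,\xi)=(c-Y)/(1-cY)$, with $c=q^{(\alpha_i|\alpha_j)}$ and $Y=\xi^{\nu_{ij}/\nu_j}\eta^{-\nu_{ij}/\nu_i}$. The one exception, in type $A_{2n}^{(2)}$, is
\[
 g_{nn}=\frac{q^4-Y}{1-q^4Y}\cdot\frac{q^{-2}+Y}{1+q^{-2}Y}.
\]
In every case
\begin{equation}\label{eq:unit}
 g_{ij}(\eta,\xi)\,g_{ji}(\xi,\eta)=1 .
\end{equation}

Let $A_{i,a}^{-1}$ be the $\ell$-weight of weight $-\alpha_i$ with $p_{j,n}\mapsto\delta_{ij}a^n$. For a finitely supported function $v\colon I_0\times\kk^\times\to\Z_{\geq0}$, put $A^{-v}=\prod A_{i,a}^{-v(i,a)}$. The \emph{height} of $v$ is $\sum v(i,a)$, and $e_{i,a}$ denotes the unit vector at $(i,a)$. The values of $A^{-v}$ on the $p_{i,n}$ with $n>0$ already determine $v$.

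\begin{definition}
Let $N$ be a simple $\Ut$-module of highest $\ell$-weight $\psi$. Let $N_v$ be its generalized eigenspace of $\ell$-weight $\psi A^{-v}$, and put $\Supp N=\{v\mid N_v\neq0\}$. The \emph{slope} of $v$ is
\[
 \theta(v)=-\sum_{i,a}v(i,a)\operatorname{ord}_{\xi=a}\psi_i(\xi).
\]
A nonzero $v\in\Supp N$ is \emph{critical} if $\theta(v)=0$ and $v$ is not a sum of two or more nonzero elements of $\Supp N$.
\end{definition}

For the rest of this section, $N$ is simple of highest $\ell$-weight $\psi$.

\begin{lemma}\label{lem:supp}
One has $N=\bigoplus_vN_v$. Every nonzero $v\in\Supp N$ has the form $v'+e_{i,a}$ with $v'\in\Supp N$ and $a\in Z_i$. If $e_{i,a}\in\Supp N$, then $\theta(e_{i,a})>0$.
\end{lemma}

\begin{proof}
Decompose $\kk[\xi^{\pm1}]/J_i$ into its local factors. If $g$ lies in the factor at $a$, then by \eqref{eq:p} the operator $x_i^\pm(g)$ multiplies $\ell$-weights by $A_{i,a}^{\pm1}$. The first two claims follow, because $N$ is generated from $u$ by the $x_i^-(g)$. If $\psi_i$ is regular at $a$, then \eqref{eq:res} shows that all $x_j^+(f)$ kill $x_i^-(g)u$. This vector is then zero, since $N$ is simple.
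\end{proof}

\begin{lemma}\label{lem:T}
Put $\chi_i(\xi)=\psi_i(e^{\nu_i\epsilon}\xi)$. There is an invertible operator $T(\epsilon)$ on $N((\epsilon))$ that fixes $u$ and $u^*$ and satisfies
\[
 T\,x_i^-(f)\,T^{-1}=x_i^-(f\chi_i),\qquad
 T^{-1}x_i^+(f)\,T=x_i^+(f\chi_i).
\]
On $N_v$ its coefficients lie in the image of $H$. Its only eigenvalue there has order $-\theta(v)$ at $\epsilon=0$.
\end{lemma}

\begin{proof}
Define $p_i(f)$ linearly in $f$ as follows. For $n\neq0$ put $p_i(\xi^n)=p_{i,n}-\psi(p_{i,n})$, and let $p_i(1)$ act on $N_v$ by $\sum_av(i,a)$. Then
\[
 [p_i(g),x_j^\pm(f)]=\mp\delta_{ij}\,x_i^\pm(gf),
\]
and the eigenvalue of $p_i(g)$ on $N_v$ is $\sum_av(i,a)g(a)$.

The function $\chi_i$ is regular and nonzero on $Z_i$. Modulo $J_i$ it is therefore the product of a locally constant function and $\exp(n_i)$, where $n_i\in\kk((\epsilon))[\xi^{\pm1}]$ vanishes on $Z_i$. The operators $p_i(n_i)$ are nilpotent. Let $T$ act on $N_v$ by
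\[
 \prod_{i,a}\chi_i(a)^{v(i,a)}\cdot\exp\Bigl(\sum_ip_i(n_i)\Bigr).
\]
This operator has all the stated properties.
\end{proof}

On $N_z$, the current $x_i^\pm(f)$ acts as $x_i^\pm(f(z^{\nu_i}\xi))$ does on $N$, and $\phi_i(\xi)$ acts as $\phi_i(z^{-\nu_i}\xi)$. The next lemma is Drinfeld's coproduct; compare \cite{H1,GTL}.

\begin{lemma}\label{lem:Dr}
Let $z_1,\dots,z_k$ be nonzero elements of an extension field of $\kk$, with $z_s/z_l\notin\kk$ for $s\neq l$. The space $N_{z_1}\otimes\dots\otimes N_{z_k}$ is a $\Ut$-module, denoted $N_{z_1}\odot\dots\odot N_{z_k}$, in which the $K_i$ are group-like, the $h_{i,r}$ are primitive, and
\[
 x_i^+(f)=\sum_sx_i^{+,(s)}\Bigl(f\prod_{l<s}\phi_i^{(l)}\Bigr),\qquad
 x_i^-(f)=\sum_sx_i^{-,(s)}\Bigl(f\prod_{l>s}\phi_i^{(l)}\Bigr).
\]
A superscript indicates the factor on which an operator acts.
\end{lemma}

\begin{proof}
The sets $z_s^{\nu_i}Z_i$ are disjoint, so the formulas make sense by linearity. Only the last relation of \eqref{eq:rel} needs checking. Consider the commutator of the $s$-th term of $x_i^+(f)$ with the $t$-th term of $x_j^-(g)$.

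For $s<t$ the two terms act on different factors. For $s>t$ they commute by \eqref{eq:exch} and \eqref{eq:unit}, since $g_{ij}$ is regular and nonzero at the points involved. For $s=t$, formula \eqref{eq:res} gives the residues of $fg\prod_l\phi_i^{(l)}\,d\xi/\xi$ on $z_s^{\nu_i}Z_i$, with the required constant. Summing over $s$ gives \eqref{eq:res} for the product.
\end{proof}

\section{Existence of a critical vector}\label{sec:crit}

Since $b_{ij}(-r)=b_{ij}(r)$, the algebra $\Ut$ has an involution
\[
 \sigma\colon\quad x^\pm_{i,r}\mapsto x^\mp_{i,-r},\qquad
 h_{i,r}\mapsto-h_{i,-r},\qquad K_i\mapsto K_i^{-1}.
\]
It replaces $\phi_i(\xi)$ by $\phi_i(\xi^{-1})$, and $A_{i,a}$ by $A_{i,a^{-1}}^{-1}$. For a simple $U$-module $L$, let $L^\dagger$ be the $\Ut$-module obtained by twisting $L^*$ by $\sigma$. Put $v^\dagger(i,a)=v(i,a^{-1})$.

\begin{lemma}\label{lem:subquot}
Let $M$, $N$ and $S$ be simple $U$-modules, with highest $\ell$-weights $\psi_M$, $\psi_N$ and $\psi_S$.
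\begin{enumerate}
\item[(a)] If $S$ is a submodule of $M\otimes N$, then $\psi_S\psi_M^{-1}$ is an $\ell$-weight of $N$.
\item[(b)] If $S$ is a quotient of $M\otimes N$, then $\psi_S\psi_N^{-1}$ is an $\ell$-weight of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the highest vector of $S$ as $\sum y_\mu$ with $y_\mu\in M\otimes N_\mu$. Choose $\mu$ minimal with $y_\mu\neq0$. By \eqref{eq:trix}, all $x^+_{i,r}\otimes1$ kill $y_\mu$, so $y_\mu=u_M\otimes y'$. By \eqref{eq:tri}, $y'$ has $\ell$-weight $\psi_S\psi_M^{-1}$.

(b) Let $f$ be the pullback of $u_S^*$. Choose $\mu$ minimal such that $f$ is nonzero on $M_\mu\otimes N$. By \eqref{eq:trix}, $f$ kills $M_\mu\otimes x^-_{i,r}N$. So its restriction to $M_\mu\otimes N$ is $f'\otimes u_N^*$. By \eqref{eq:tri}, $f'$ is an eigenfunctional for $H$ with character $\psi_S\psi_N^{-1}$.
\end{proof}

Let $L=L(\psi)$. Part (b), applied to the evaluation map, shows that the lowest $\ell$-weight of $L^*$ is $\psi^{-1}$. Hence $L^\dagger$ has highest $\ell$-weight $\psi^\dagger$ and slope $\theta^\dagger$, where
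\begin{equation}\label{eq:dagger}
 \psi_i^\dagger(\xi)=\psi_i(\xi^{-1})^{-1},\qquad
 \theta^\dagger(v^\dagger)=-\theta(v).
\end{equation}
In particular, $L(\psi^k)^\dagger$ has highest $\ell$-weight $(\psi^\dagger)^k$.

\begin{lemma}\label{lem:common}
If $L$ is imaginary, there is $v\neq0$ with $v\in\Supp L$ and $v^\dagger\in\Supp L^\dagger$.
\end{lemma}

\begin{proof}
Suppose that every simple submodule and every simple quotient of $L\otimes L$ contained the top weight. Then $u\otimes u$ would generate $L\otimes L$ and would lie in a simple submodule, so $L$ would be real. Hence $L\otimes L$ has a simple submodule or quotient $S$ not containing the top weight. By Lemma~\ref{lem:subquot}, $\psi_S=\psi^2A^{-v}$ for some nonzero $v\in\Supp L$.

Adjunction gives a surjection $L^*\otimes S\to L$ in the first case, and an injection $L\to S\otimes L^*$ in the second. In both cases Lemma~\ref{lem:subquot} shows that $\psi\psi_S^{-1}=\psi^{-1}A^v$ is an $\ell$-weight of $L^*$. This means that $v^\dagger\in\Supp L^\dagger$.
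\end{proof}

\begin{lemma}\label{lem:nonneg}
If $R_L(z)$ is regular at $z=1$, then $\theta\geq0$ on $\Supp L$ and $\theta^\dagger\geq0$ on $\Supp L^\dagger$.
\end{lemma}

\begin{proof}
Put $z=e^\epsilon$. The module $L\otimes L_z$ is simple, and $L\odot L_z$ has the same highest $\ell$-weight and the same dimension. So they are isomorphic $\Ut$-modules, and we identify both with one module $V$, matching the highest vectors.

Consider linear maps $\iota\colon L\to V$ and $\rho\colon V\to L$ that match highest vectors and preserve the distance of a weight from the top. Require $\iota$ to commute with the $x^+_{i,r}$ and $\rho$ to commute with the $x^-_{i,r}$. Since $V$ is simple, there is at most one such $\iota$ and at most one such $\rho$. In both models $\iota(y)=y\otimes u$. By \eqref{eq:trix} and by Lemmas~\ref{lem:T} and~\ref{lem:Dr},
\[
 \rho=(u^*\otimes1)R_L(z)\ \text{ on }L\otimes L_z,\qquad
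 \rho=T(-\epsilon)^{-1}\otimes u^*\ \text{ on }L\odot L_z .
\]
Therefore $T(-\epsilon)^{-1}=\rho\iota$ is regular at $\epsilon=0$. Its eigenvalue on $L_v$ has order $\theta(v)$, so $\theta(v)\geq0$.

For $L^\dagger$, let $V$ be the twist of $L^*_{z^{-1}}\otimes L^*$ by $\sigma$, which is isomorphic to $L^\dagger\odot L^\dagger_z$. By \eqref{eq:trix}, the two maps are now $\iota(y)=u^*\otimes y$ and $\rho=(1\otimes u)R_{L^*}(z)$. The matrix $R_{L^*}$ is the transpose of $R_L$, so the same argument applies.
\end{proof}

\begin{proposition}\label{prop:crit}
Under the hypotheses of Theorem~\ref{thm:main}(b), $L$ or $L^\dagger$ has a critical vector.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:common} and \eqref{eq:dagger}, one of the two modules has a nonzero vector of slope at most zero in its support. Call this module $N$, write $\theta$ for its slope, and choose such a vector $v$ of least height. Every nonzero vector of smaller height in $\Supp N$ has positive slope. So $v$ is not a sum of two or more nonzero elements of $\Supp N$. It remains to show that $\theta(v)\geq0$.

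If $d_L(1)\neq0$, this is Lemma~\ref{lem:nonneg}. If the $P_i$ have simple roots, then all zeros and poles of the $\psi_i$ and $\psi_i^\dagger$ are simple, so $\theta(e_{i,a})\geq-1$ for all $i$ and $a$. Write $v=v'+e_{i,a}$ as in Lemma~\ref{lem:supp}. The last claim of that lemma gives $v'\neq0$. Hence $\theta(v')\geq1$, and $\theta(v)\geq0$.
\end{proof}

\section{Bounded multiplicities}\label{sec:bound}

From now on, $N^{(k)}$ denotes either $L(\psi^k)$ for all $k$, or $L(\psi^k)^\dagger$ for all $k$. Put $N=N^{(1)}$ and let $\gamma$ be its highest $\ell$-weight. Then $N^{(k)}$ is the simple $\Ut$-module of highest $\ell$-weight $\gamma^k$.

\begin{theorem}\label{thm:bound}
If $v$ is a critical vector of $N$, there are integers $C$ and $k_0$ such that
\[
 1\leq\dim N^{(k)}_v\leq C\qquad\text{for all }k\geq k_0 .
\]
\end{theorem}

\begin{proof}
Let $E$ be a monomial in the $x^+_{i,r}$ and $F$ a monomial in the $x^-_{i,r}$. Let $\Pi_v$ be the projection onto $N^{(k)}_v$, and put
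\[
 G_k(E,F)=\langle u^*,E\,\Pi_v\,Fu\rangle\qquad\text{in }N^{(k)} .
\]
Since $N^{(k)}$ is simple, the rank of the matrix $G_k$ is $\dim N_v^{(k)}$. We show that $G_k$ is, up to a scalar, a polynomial in $k$.

\emph{Step 1: deformation.}
Put $P=\kk[[\epsilon_1,\dots,\epsilon_k]]$ and $z_s=e^{\epsilon_s}$. Form $V=N_{z_1}\odot\dots\odot N_{z_k}$ over the fraction field of $P$, with highest vector $\mathbf u$. Let $\Pi$ be the projection onto the sum of the spaces $N_{v_1}\otimes\dots\otimes N_{v_k}$ with $\sum v_s=v$. Put
\[
 \Gamma_k=\langle\mathbf u^*,E\,\Pi\,F\mathbf u\rangle .
\]
The algebra $P\otimes H$ acts on $P\otimes N^{\otimes k}\subseteq V$. It also acts on $N^{(k)}$, through $\epsilon_s\mapsto0$. Its image in the endomorphisms of the direct sum is finite over the complete local ring $P$, and so is a product of local rings. The idempotent belonging to the character $\gamma^kA^{-v}$ acts as $\Pi$ on the first summand and as $\Pi_v$ on the second.

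The $\ell$-weight of $\mathbf u$ takes values in $P$ and reduces to $\gamma^k$. So \eqref{eq:HC} gives
\begin{equation}\label{eq:deform}
 \Gamma_k\in P,\qquad \Gamma_k(0)=G_k(E,F).
\end{equation}

\emph{Step 2: a formula for $\Gamma_k$.}
Since $v$ is critical, each nonzero summand of the image of $\Pi$ has $v_s=v$ for one index $s$, and $v_l=0$ for the others. In the contribution of that summand, every current in $E$ and $F$ acts on the factor $s$, and the other factors stay on their highest lines.

By Lemma~\ref{lem:Dr}, a factor $l\neq s$ then multiplies the argument of a current of color $i$, acting on $N$, by $\gamma_i(e^{\nu_i(\epsilon_s-\epsilon_l)}\xi)$. It does so in $F$ if $l>s$, and in $E$ if $l<s$. Let $n_0$ be the degree of $EF$. Lemma~\ref{lem:T} gives
\begin{equation}\label{eq:Gamma}
 \Gamma_k=\sum_{s=1}^ke^{n_0\epsilon_s}
 \Bigl\langle u^*,E\prod_{l\neq s}T(\epsilon_s-\epsilon_l)\,\Pi_vFu\Bigr\rangle ,
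\end{equation}
where the right side is computed in $N$.

\emph{Step 3: only boundedly many factors interact.}
The image of $H$ in $\operatorname{End}N_v$ is a local ring. Let $\mathfrak n$ be its maximal ideal, and choose $t$ with $\mathfrak n^{t+1}=0$. Since $\theta(v)=0$, Lemma~\ref{lem:T} shows that on $N_v$
\[
 T(\epsilon)=c\,(1+\eta(\epsilon)),\qquad
 \eta(\epsilon)=\sum_{j\geq-m}\eta_j\epsilon^j,
\]
with $c\in\kk^\times$, $m\geq0$, and $\eta_j\in\mathfrak n$ for $j\leq0$. For $n\geq1$ define the symmetric function
\[
 \Phi_n(\epsilon_1,\dots,\epsilon_n)=\sum_{s=1}^ne^{n_0\epsilon_s}
 \Bigl\langle u^*,E\prod_{l\neq s}\eta(\epsilon_s-\epsilon_l)\,\Pi_vFu\Bigr\rangle .
\]
Expanding the product in \eqref{eq:Gamma} gives
\[
 c^{1-k}\,\Gamma_k=\sum_{\varnothing\neq S\subseteq\{1,\dots,k\}}
 \Phi_{|S|}\bigl((\epsilon_s)_{s\in S}\bigr).
\]
By \eqref{eq:deform} and induction on $k$, every $\Phi_n$ is a power series.

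A nonzero product of $n-1$ coefficients $\eta_j$ has at most $t$ factors with $j\leq0$. So every homogeneous term of $\Phi_n$ has degree at least $n-1-(m+1)t$. Hence $\Phi_n(0)=0$ for $n>n_1$, where $n_1=1+(m+1)t$ is independent of $E$ and $F$. Write $f_n(E,F)=\Phi_n(0)$. We obtain
\begin{equation}\label{eq:poly}
 G_k=c^{k-1}\sum_{n=1}^{n_1}\binom kn f_n\qquad(k\geq1).
\end{equation}

\emph{Step 4: ranks.}
By \eqref{eq:poly}, $f_n$ is a linear combination of $G_1,\dots,G_n$, so it has finite rank. Therefore the rank of $G_k$ is bounded. Also $f_1=G_1\neq0$. So some entry of $c^{1-k}G_k$ is a nonzero polynomial in $k$, and $G_k\neq0$ for large $k$.
\end{proof}

\section{A congruence from the loop derivation}\label{sec:trace}

Let $L=L(\psi)$ be any integral simple module, and let $\pi$ be a prime of $\mathfrak o$. Put $\Ocal=\A_{(\pi)}$ and $U_\Ocal=\Ocal U_\A$. Extend the $\pi$-adic absolute value $|\cdot|$ from $\K$ to $\kk$.

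\begin{lemma}\label{lem:trace}
Suppose that the two lattices of $X=L(\psi^k)$ agree over $\Ocal$. Then
\[
 \tr(\partial y\mid X_\mu)\in k\Ocal
\]
for every $y\in U_\A$ of weight zero and every weight $\mu$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{\psi^k}$. For $y\in U_\A$, let $f(z_1,\dots,z_k)$ be the top matrix coefficient of $y$ on $L_{z_1}\otimes\dots\otimes L_{z_k}$. By Lemma~\ref{lem:lattice}(a) it is a Laurent polynomial over $\A$. By \eqref{eq:tri} and \eqref{eq:HC} it is symmetric. Hence
\begin{equation}\label{eq:div}
 \varphi(\partial y)=\sum_{s=1}^k\frac{\partial f}{\partial z_s}(1,\dots,1)
 =k\,\frac{\partial f}{\partial z_1}(1,\dots,1)\in k\A .
\end{equation}

Put $M=U_\Ocal u=\Ocal X^{\mx}$. Suppose that $y\in U_\Ocal$ and $yu\in kM$. For all $x\in U_\Ocal$, \eqref{eq:div} gives
\[
 \varphi(x\,\partial y)=\varphi(\partial(xy))-\varphi((\partial x)y)\in k\Ocal .
\]
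So $(\partial y)u\in k\Ocal X^{\mx}=kM$. Thus $D(yu)=(\partial y)u$ is a well-defined endomorphism of $M/kM$. It preserves weights, and $[D,y]=\partial y$ on $M/kM$. Each weight space of $M/kM$ is free over $\Ocal/k\Ocal$, and a commutator has trace zero.
\end{proof}

\begin{proposition}\label{prop:cong}
Let $v\neq0$. There is a finite nonempty set $\Sigma\subset\kk$, independent of $k$ and $\pi$, with the following property. If the two lattices of $L(\psi^k)$ agree over $\A_{(\pi)}$, then
\[
 \bigl|\dim N^{(k)}_v\bigr|\leq|k|\cdot\max_{c\in\Sigma}|c| .
\]
\end{proposition}

\begin{proof}
The modules $L(\psi^k)$ and $L(\psi^k)^*$ are subquotients of $L^{\otimes k}$ and $(L^*)^{\otimes k}$. So each element of $\Supp N^{(k)}$ is a sum of elements of $\Supp N$. Let $\mathcal S$ be the finite set consisting of $v$ and of those sums $v'$ for which $A^{-v'}$ has the same weight as $A^{-v}$.

The $p_{i,n}$ with $n>0$ separate the elements of $\mathcal S\cup\{0\}$. Choose a polynomial $Q$ in them, without constant term, such that $A^{-v'}(Q)=\delta_{v,v'}$ for $v'\in\mathcal S$. The eigenvalue of $p_{i,n}$ on $N^{(k)}_{v'}$ is $k\gamma(p_{i,n})+A^{-v'}(p_{i,n})$. Therefore the trace of $Q$ on the weight space $\bigoplus_{v'\in\mathcal S}N^{(k)}_{v'}$ is
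\begin{equation}\label{eq:trQ}
 \dim N_v^{(k)}+k\sum_{v'\in\mathcal S}Q_{v'}(k)\dim N^{(k)}_{v'},
\end{equation}
for fixed polynomials $Q_{v'}$ over $\kk$.

Every monomial of $Q$ has positive degree. The antipode preserves degrees, and $\sigma$ reverses them. So in both cases \eqref{eq:trQ} is the trace, on a weight space of $L(\psi^k)$, of a fixed element of weight zero with no component of degree zero. Such an element has the form $\sum c_j\,\partial y_j$, with $c_j\in\kk$ and with $y_j\in U_\A$ of weight zero.

By Lemma~\ref{lem:trace}, the absolute value of \eqref{eq:trQ} is at most $|k|\max_j|c_j|$. Take $\Sigma$ to consist of $1$, the $c_j$, and the coefficients of the $Q_{v'}$.
\end{proof}

\section{The least localization}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a prime element $\pi$ of $\A$ is not invertible in a localization $B$, then $B\subseteq\A_{(\pi)}$. With this remark, part (a) follows from Theorem~\ref{thm:suff} and Proposition~\ref{prop:nec}.

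For (b), Proposition~\ref{prop:crit} provides a critical vector $v$ of $N=L$ or of $N=L^\dagger$. By Theorem~\ref{thm:bound}, $\dim N^{(k)}_v$ divides $C!$ for all $k\geq k_0$. Suppose that $k\geq k_0$ and that the two lattices of $L(\psi^k)$ agree over $\A_{(\pi)}$. Proposition~\ref{prop:cong} gives
\[
 |C!|\leq|k|\cdot\max_{c\in\Sigma}|c| .
\]
This fails when $k$ is divisible by a large enough power of $p$.

For all but finitely many $\pi$ we have $p\geq k_0$, $|C!|=1$, and $|c|\leq1$ for all $c\in\Sigma$. For those $\pi$ the inequality fails as soon as $p\mid k$. Finally, a sufficient localization must invert every prime of $\mathfrak o$, so it contains $\mathbb Q$.
\end{proof}

Let $\A\to\mathbb F$ be any homomorphism to a field. The \emph{specialization} of $L$ is the weight-graded module $\overline L=\mathbb F\otimes_\A L^{\mn}$ over $\mathbb F\otimes_\A U_\A$.

\begin{corollary}[Specialization of real modules]\label{cor:spec}
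For a real integral simple module $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] The image of $d_L(1)$ in $\mathbb F$ is nonzero.
\item[(ii)] All tensor powers of $\overline L$ are simple.
\item[(iii)] The module $\overline L\otimes\overline L$ is simple.
\end{enumerate}
When they hold, $\overline L$ has the same weight multiplicities as $L$.
\end{corollary}

\begin{proof}
Assume (i). Put $B=\A[d_L(1)^{-1}]$ and $X=L^{\otimes k}$. The module $L^*$ is real, and $d_{L^*}=d_L$. So Theorem~\ref{thm:suff} and Lemma~\ref{lem:lattice}(c) show that each of $BX^{\mn}$ and $B(X^*)^{\mn}$ is the dual of the other. Reflexive modules over a regular ring of dimension at most two are projective.

Hence $\overline X$ has the same weight multiplicities as $X$. It is generated by $u$, and its dual is generated by $u^*$, so it is simple. The lattice $(L^{\mn})^{\otimes k}$ lies between $X^{\mn}$ and $X^{\mx}$. Therefore $\overline X=\overline L^{\otimes k}$, which proves (ii). Clearly (ii) implies (iii).

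Assume (iii). The bilinear form $(x,y)\mapsto\varphi_{\psi^2}(xy)$ on $U_\A$ then has rank $(\dim\overline L)^2\geq(\dim L)^2$ over $\mathbb F$. Let $\pi$ be a prime element of $\A$ that vanishes in $\mathbb F$. The rank of the form over the residue field of $\A_{(\pi)}$ is at least as large. This rank is the dimension of the image of the smallest lattice of $L(\psi^2)$ in the reduction of the largest. So the two lattices agree over $\A_{(\pi)}$, and $\pi\nmid d_L(1)$ by Proposition~\ref{prop:nec}. This proves (i).
\end{proof}

For example, the $i$-th fundamental module in type $A_{n-1}^{(1)}$ has, up to a unit,
\[
 d_L(1)=\prod_{s=1}^{\min(i,n-i)}(1-q^{2s});
\]
see \cite{AK}. It specializes to a real module exactly when the order of $q^2$ exceeds $\min(i,n-i)$. Over $\mathbb C$ this agrees with \cite[Lemma~4.3]{ALL}. For the vector representation in type $A_{2n}^{(2)}$, Jimbo's $R$-matrix \cite{J} shows that the least sufficient localization is
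\[
 \A\bigl[(1-q^4)^{-1},\,(1+q^{4n+2})^{-1}\bigr].
\]

\begin{corollary}[An arithmetic criterion for reality]\label{cor:real}
Let $L$ be an integral simple module. Suppose that its Drinfeld polynomials have simple roots, or that $d_L(1)\neq0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The module $L$ is real.
\item[(ii)] Some localization of $\A$ at finitely many nonzero elements is sufficient for $L$.
\item[(iii)] The ring $\A_{(\pi)}$ is sufficient for $L$ for at least one prime $\pi$ of $\mathfrak o$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(a) shows that (i) implies (ii). Finitely many nonzero elements have only finitely many prime factors, so (ii) implies (iii). Theorem~\ref{thm:main}(b) shows that (iii) implies (i).
\end{proof}

The two alternative hypotheses are used only in Proposition~\ref{prop:crit}. They ensure that the first nonpositive slope in the support is zero. We expect Corollary~\ref{cor:real} to hold for every integral simple module, but we have not proved this. By Sections~\ref{sec:bound} and~\ref{sec:trace}, it would be enough to find, for each imaginary $L(\psi)$, one $k$ such that $L(\psi^k)$ or $L(\psi^k)^\dagger$ has a critical vector.

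\end{document}
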